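# Restarting $L^p\log L$: a short proof that disjoint homogeneity of Orlicz spaces does not pass to the dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astashkin proved that for every $1\le p<\infty$ there is a $p$-disjointly homogeneous Orlicz space on $[0,1]$ whose dual is not disjointly homogeneous. We give a short elementary proof of this theorem in its full form. The Orlicz function is $t^p(1+\ln t)$, restarted at every factorial. One explicit sequence shows that the dual is not disjointly homogeneous and, for $p>1$, not disjointly complemented. The same arguments also prove Astashkin's duality criterion.

## 1. Introduction

### Definitions

Let $m$ be Lebesgue measure on $[0,1]$. An *Orlicz function* is a convex, nondecreasing, unbounded function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. The space $L_\Phi=L_\Phi[0,1]$ has modular and norm
$$\rho(f)=\int_0^1\Phi(|f|)\,dm,\qquad \|f\|=\inf\{\lambda>0:\rho(f/\lambda)\le1\}.$$

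For $1\le r\le\infty$, call $(f_n)$ an *$\ell_r$-sequence with constant $C$* if
$$C^{-1}\|a\|_r\le\Big\|\sum a_nf_n\Big\|\le C\|a\|_r$$
for all finitely supported real sequences $a$. An Orlicz space is

- *disjointly homogeneous* (DH) if any two normalized disjoint sequences have equivalent subsequences;
- *$r$-DH* if every normalized disjoint sequence has an $\ell_r$-subsequence;
- *restricted $r$-DH* if every disjoint sequence of normalized indicators $\chi_A/\|\chi_A\|$ has an $\ell_r$-subsequence;
- *disjointly complemented* (DC) if every disjoint sequence has a subsequence whose closed span is complemented.

We add the word *uniformly* to the two middle notions if one constant serves for all sequences. These properties are unchanged by passing to an equivalent lattice norm. Throughout, $1/p+1/q=1$.

### The theorem

**Theorem 1.** *Let $1\le p<\infty$. Put $F(t)=t^p$ for $0\le t\le1$, and*
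$$F(j!\,x)=F(j!)\,x^p(1+\ln x)\qquad(j=1,2,\dots;\ \ 1\le x\le j+1).$$
*Then $F$ and its Young conjugate $G$ are Orlicz functions, $L_F^*=L_G$, and $L_F$ is reflexive if $p>1$. Moreover:*

(a) *$L_F$ is $p$-DH.*

(b) *$L_F$ is not uniformly $p$-DH. Indeed, for every $\varepsilon>0$ there are disjoint normalized indicators $e_1,e_2,\dots$ with $\|\sum_{n\in I}e_n\|\le\varepsilon|I|^{1/p}$ for all sufficiently large finite sets $I$.*

(c) *$L_G$ is restricted $q$-DH.*

(d) *$L_G$ is not DH.*

(e) *If $p>1$, then $L_G$ is not DC.*

### Previous work

The existence of Orlicz spaces with these properties is the main result of Astashkin [1, Theorems 4 and 6, Corollaries 4 and 5]. It refuted earlier assertions that, for Orlicz spaces on $[0,1]$, DH passes to the dual and restricted $2$-DH implies $2$-DH. He had previously found reflexive rearrangement invariant counterexamples to duality by interpolation [2].

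To my knowledge, the proof in [1] is the only earlier one for Orlicz spaces on $[0,1]$. It has four ingredients:

1. A function is built from a doubly indexed family of intervals with prescribed lengths and slopes. It is convexified, and all limits of convex combinations of its dilates are estimated.
2. The Lindenstrauss–Tzafriri theory [8] converts these estimates into statements about disjoint sequences.
3. The Knaust–Odell theorems on arrays of weakly null sequences [6, 7] make upper $\ell_q$-estimates uniform.
4. A theorem of [4] relating DH and DC (see [5, Theorem 4.5]) gives the failure of DC.

### What is new

The function $F$ and the direct proof in Section 2 are new. The function is convex as written, and the elementary estimate (1) below gives (a) directly. This replaces ingredients 1 and 2. A single pairing, (4), replaces ingredient 3, and an average over signs replaces ingredient 4. Only textbook facts about Orlicz spaces are quoted.

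Several ideas are borrowed. The plan of finding a space that is $p$-DH but not uniformly so is Astashkin's, and his estimate also splits into two cases. The profile $t^p(1+\ln^+t)$ is, up to equivalence, the one used by Flores, Hernández, Spinu, Tradacete and Troitsky for a counterexample on the *infinite* measure space $(0,\infty)$; see [4] and [5, Theorem 3.4]. Restarting is what makes it work on $[0,1]$. The series in Step 4 is the usual condensation of singularities, also used in [6, 7]. The sign average is the classical diagonal argument [9, Proposition 1.c.8]; compare [5, Proposition 4.1].

Section 3 is not needed for Theorem 1. It reproves the characterizations of $p$-DH and uniformly $p$-DH Orlicz spaces and the duality criterion [1, Theorems 1, 2 and 5].

### Textbook facts

Write $\Phi\in\Delta_2$ if $\Phi(2t)/\Phi(t)$ is bounded for large $t$. Let $\Phi\in\Delta_2$, and let $\Psi(s)=\sup_{t\ge0}(st-\Phi(t))$ be its conjugate. We use the following facts [3, 10].

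- If $\|f\|=1$, then $\rho(f)=1$. Hence, by convexity, $\|f\|$ always lies between $\rho(f)$ and $1$.
- Under the pairing $\langle f,g\rangle=\int fg\,dm$, we have $L_\Phi^*=L_\Psi$ with equivalent norms. If also $\Psi\in\Delta_2$, then $L_\Phi$ is reflexive.

Unless stated otherwise, $L_\Psi$ carries the dual norm.

## 2. Proof of Theorem 1

### Step 0. The function

Write $F(t)=t^pw(t)$. Thus $w=1$ on $[0,1]$, and
$$w(j!\,x)=w(j!)(1+\ln x)\qquad(1\le x\le j+1).$$
The function $w$ is continuous, nondecreasing and unbounded. In particular $G$ is finite.

The function $F$ is convex on $[0,1]$ and between consecutive factorials. The quantity $tF'(t)/F(t)$ equals $p$ on $(0,1)$, and equals $p+1/(1+\ln x)$ at $t=j!\,x$ for $1<x<j+1$. It jumps upward at each factorial, so $F$ is convex. It never exceeds $p+1$, so $F\in\Delta_2$ and $L_F^*=L_G$.

If $p>1$, monotonicity of $w$ gives $F(2^{q-1}t)\ge2^qF(t)$. Therefore
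$$G(2s)=\sup_t\big(2^qst-F(2^{q-1}t)\big)\le2^qG(s),$$
and $L_F$ is reflexive.

Each $t\ge1$ has a unique representation $t=j!\,x$ with $j\ge1$ and $1\le x<j+1$. Write $x=x(t)$, and put $x(t)=1$ for $t<1$. **If $0<u<1$ and $j\ge u^{-2}$, then**
$$
\frac{w(ut)}{w(t)}\ge\frac1{2(1+\ln x)},\qquad\text{and}\qquad
\frac{w(ut)}{w(t)}\ge\frac12\quad\text{if also }x\ge u^{-2}.\tag{1}
$$
Indeed, for $y\ge u^{-2}$ we have $uy\ge\sqrt y\ge1$, so $1+\ln(uy)\ge\frac12(1+\ln y)$. Taking $y=x$ gives the second inequality. Taking $y=j$ gives the first, because
$$w(ut)\ge w(u\,j!)=w((j-1)!)\,(1+\ln(uj))\ge\tfrac12w(j!).$$

### Step 1. Proof of (a)

Let $(f_n)$ be normalized and disjoint. We may assume $f_n\ge0$. The measures $d\mu_n=F(f_n)\,dm$ are probability measures, and for each $T$,
$$\mu_n\{f_n\le T\}\le F(T)\,m(\operatorname{supp}f_n)\longrightarrow0.$$
So, for fixed $u$, estimate (1) applies to $t=f_n(s)$ for all $s$ outside a set whose $\mu_n$-measure tends to $0$.

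For $0\le u\le1$ we have
$$\rho(uf_n)=u^pR_n(u),\qquad\text{where}\quad R_n(u)=\int\frac{w(uf_n)}{w(f_n)}\,d\mu_n.$$
Each $R_n$ is nondecreasing and at most $1$. There are two cases.

- For some $K\ge1$ and $\delta>0$, we have $\mu_n\{x(f_n)\le K\}\ge\delta$ along a subsequence. Along it, the first inequality in (1) gives $\liminf_nR_n(u)\ge\delta/(2+2\ln K)$ for every $u\in(0,1)$.
- For every $K$, we have $\mu_n\{x(f_n)\le K\}\to0$. Taking $K=u^{-2}$, the second inequality in (1) gives $\liminf_nR_n(u)\ge1/2$ for every $u\in(0,1)$.

In both cases the bound is positive and independent of $u$. After passing to a subsequence, we therefore have $R_n(2^{-n-1})\ge c>0$ for all $n$.

Let $\sum|a_n|^p=1$. The terms with $|a_n|<2^{-n-1}$ contribute at most $1/2$ to this sum. Hence
$$\frac c2\le\sum|a_n|^pR_n(|a_n|)=\rho\Big(\sum a_nf_n\Big)\le1.$$
It follows that $c/2\le\|\sum a_nf_n\|\le1$, which proves (a).

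### Step 2. Proof of (b)

For $k\ge1$, define $x_k$ by $1+\ln x_k=4^{kp}$. Choose distinct integers $j(k,n)>x_k$, for $k,n\ge1$, and put $t_{k,n}=j(k,n)!\,x_k$. Since
$$\sum_{k,n}\frac1{F(t_{k,n})}\le\sum_{j\ge2}\frac1{j!}<1,$$
there are mutually disjoint sets $A_{k,n}\subset[0,1]$ of measure $1/F(t_{k,n})$. The functions $e_{k,n}=t_{k,n}\chi_{A_{k,n}}$ are normalized indicators.

Let $I$ be a finite set with $|I|\ge(4^kx_k)^p$, and put $u=4^k|I|^{-1/p}$. Then $ut_{k,n}\le j(k,n)!$, so $w(ut_{k,n})\le4^{-kp}w(t_{k,n})$. Consequently
$$\rho\Big(u\sum_{n\in I}e_{k,n}\Big)\le|I|\,u^p\,4^{-kp}=1.$$
This proves (b), in the form
$$\Big\|\sum_{n\in I}e_{k,n}\Big\|\le4^{-k}|I|^{1/p}\qquad\text{whenever }|I|\ge(4^kx_k)^p.\tag{2}$$

### Step 3. Proof of (c)

We use the following standard observation here and in Step 5.

**Observation.** *Let $h_n\in L_F$ and $g_n\in L_G$ satisfy $\langle h_n,g_l\rangle=\delta_{nl}$, and suppose that*
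$$\Big\|\sum_{n\in I}\langle f,g_n\rangle h_n\Big\|\le M\|f\|\qquad(f\in L_F,\ I\text{ finite}).\tag{3}$$
*If a subsequence of $(h_n)$ is an $\ell_p$-sequence with constant $C$, then the corresponding subsequence of $(g_n)$ is an $\ell_q$-sequence with constant $CM$.*

To see this, restrict all indices to the subsequence. Testing on the vectors $\sum a_nh_n$ gives $\|\sum b_ng_n\|\ge C^{-1}\|b\|_q$. By (3), $\|(\langle f,g_n\rangle)_n\|_p\le CM\|f\|$. Hölder's inequality then gives $\|\sum b_ng_n\|\le CM\|b\|_q$.

For a normalized indicator $e=\chi_A/\|\chi_A\|$ in $L_F$, let $e^*$ be the multiple of $\chi_A$ with $\langle e,e^*\rangle=1$. Then $\langle f,e^*\rangle e$ equals the mean of $f$ over $A$, multiplied by $\chi_A$. By Jensen's inequality, any disjoint normalized indicators $e_n$ satisfy (3) with $h_n=e_n$, $g_n=e_n^*$ and $M=1$.

In particular $\|e^*\|=1$, so the functions $e^*$ are exactly the normalized indicators of $L_G$. Now (c) follows from (a) and the Observation.

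### Step 4. Proof of (d)

Put
$$g_n=\sum_{k=1}^\infty2^{-k}e_{k,n}^*.$$
These functions are disjoint, and $1/2\le\|g_n\|\le1$. The pairing of $\sum_{n\in I}e_{k,n}$ with $\sum_{n\in I}g_n$ equals $2^{-k}|I|$. So (2) gives
$$\Big\|\sum_{n\in I}g_n\Big\|\ge2^k|I|^{1/q}\qquad\text{whenever }|I|\ge(4^kx_k)^p.\tag{4}$$
Since $k$ is arbitrary, neither $(g_n)$ nor its normalization has an $\ell_q$-subsequence. By (c), $L_G$ does contain a normalized disjoint $\ell_q$-sequence. Hence $L_G$ is not DH.

### Step 5. Proof of (e)

Let $p>1$. Suppose that a subsequence, still denoted $(g_n)$, spans the range of a bounded projection $P$. By reflexivity, $P^*$ acts on $L_F$, and
$$Pg=\sum_n\langle f_n,g\rangle g_n$$
for some $f_n\in L_F$ with $\langle f_n,g_l\rangle=\delta_{nl}$ and $\|f_n\|\le2\|P\|$.

Put $B_n=\operatorname{supp}g_n$ and $h_n=f_n\chi_{B_n}$. The $h_n$ are disjoint, $\langle h_n,g_l\rangle=\delta_{nl}$, and $1\le\|h_n\|\le2\|P\|$.

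For a finite set $I$ and signs $\theta\in\{-1,1\}^I$, let $s_\theta=\sum_{n\in I}\theta_n\chi_{B_n}$. For $f\in L_F$ we have $P^*(s_\theta f)=\sum_{n\in I}\theta_n\langle f,g_n\rangle f_n$. Multiplying by $s_\theta$ and averaging over $\theta$ gives
$$2^{-|I|}\sum_\theta s_\theta\,P^*(s_\theta f)=\sum_{n\in I}\langle f,g_n\rangle h_n.$$
Since $|s_\theta|\le1$, inequality (3) holds with $M=\|P\|$. By (a) and the Observation, $(g_n)$ has an $\ell_q$-subsequence. This contradicts (4), and completes the proof of Theorem 1. ∎

## 3. The characterizations and the duality criterion

Let $\Phi\in\Delta_2$. For large $t$, the functions $\Phi_t(u)=\Phi(tu)/\Phi(t)$ are convex and uniformly bounded on $[0,2]$. They are therefore uniformly Lipschitz on $[0,1]$.

Let $E_\Phi$ be their set of limit points in $C[0,1]$ as $t\to\infty$, and let $C_\Phi$ be the closed convex hull of $E_\Phi$. These are the sets $E_\Phi^\infty$ and $C_\Phi^\infty$ of [1]. Both are compact, and $\operatorname{dist}(\Phi_t,E_\Phi)\to0$.

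Write $S\cong\{u^r\}$ if each $H\in S$ satisfies
$$K^{-1}u^r\le H(u)\le Ku^r\qquad(0\le u\le1)\tag{5}$$
for some $K\ge1$. Write $S\equiv\{u^r\}$ if one $K$ serves for all $H\in S$.

The following characterizations are from [1, Proposition 2, Theorems 1 and 2]. The method is that of [8]; we include the proof for completeness.

**Proposition 2.** *Let $1\le r<\infty$. If $L_\Phi$ is restricted $r$-DH, then $\Phi\in\Delta_2$. For $\Phi\in\Delta_2$:*

1. *$L_\Phi$ is restricted $r$-DH if and only if $E_\Phi\cong\{u^r\}$.*
2. *$L_\Phi$ is $r$-DH if and only if $C_\Phi\cong\{u^r\}$.*
3. *The following are equivalent: $L_\Phi$ is uniformly restricted $r$-DH; $E_\Phi\equiv\{u^r\}$; $C_\Phi\equiv\{u^r\}$; $L_\Phi$ is uniformly $r$-DH.*

*Proof.* Whenever $\Phi(t_n)\ge2^n$, there are disjoint normalized indicators of heights $t_n$. If $\Phi\notin\Delta_2$, we can also require $\Phi(t_n/2)\le2^{-n}\Phi(t_n)$. All finite sums of these indicators then have norm at most $2$, so there is no $\ell_r$-subsequence.

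Now let $\Phi\in\Delta_2$, and put $H_f(u)=\rho(uf)$ for normalized $f$. We claim that for every normalized disjoint sequence $(f_n)$, a subsequence of $(H_{f_n})$ converges in $C[0,1]$ to an element of $C_\Phi$. We also claim that every element of $C_\Phi$ arises in this way, and that both statements hold for indicators with $E_\Phi$ in place of $C_\Phi$.

For a normalized indicator of height $t$ we have $H_f=\Phi_t$, which settles that case. In general, $H_{f_n}$ is the average of the functions $\Phi_{|f_n(s)|}$ with respect to $\Phi(|f_n(s)|)\,ds$. As in Step 1, the mass of $\{|f_n|\le T\}$ tends to zero for every $T$. Hence $\operatorname{dist}(H_{f_n},C_\Phi)\to0$.

Conversely, each $H\in C_\Phi$ is a limit of finite convex combinations $\sum\lambda_i\Phi_{t_i}$ with $\min t_i\to\infty$. Such a combination equals $H_f$ for $f=\sum t_i\chi_{A_i}$, where the $A_i$ are disjoint and $m(A_i)=\lambda_i/\Phi(t_i)$. The measures of these supports tend to zero, so a subsequence can be placed disjointly in $[0,1]$. This proves the claims.

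It remains to compare $(f_n)$ with $H=\lim H_{f_n}$. Suppose $H$ satisfies (5), and pass to a subsequence with $\sum\|H_{f_n}-H\|_\infty\le1/(2K)$. If $\|a\|_r=1$, then
$$\rho\Big(\sum a_nf_n\Big)=\sum H_{f_n}(|a_n|)\in\Big[\frac1{2K},\,2K\Big].$$
So this subsequence is an $\ell_r$-sequence with constant $2K$.

Suppose instead that $(f_n)$ is an $\ell_r$-sequence with constant $C$. A sum $f$ of any $N$ of its terms satisfies $\rho(C^{-1}N^{-1/r}f)\le1\le\rho(CN^{-1/r}f)$. Letting the indices tend to infinity gives
$$H(C^{-1}N^{-1/r})\le\frac1N\quad(N\ge1),\qquad H(CN^{-1/r})\ge\frac1N\quad(N\ge C^r).$$
By monotonicity, (5) holds with $K=2C^r$.

All the equivalences follow, since (5) with a fixed $K$ passes to closed convex hulls. ∎

In this language, Theorem 1 gives $C_F\cong\{u^p\}$ and $E_F\not\equiv\{u^p\}$. For $p>1$ it also gives $E_G\cong\{u^q\}$ and $C_G\not\cong\{u^q\}$. This recovers [1, Proposition 1, Corollaries 1 and 5].

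The next result contains [1, Theorem 5] and its counterpart for $p=1$.

**Theorem 3.** *Let $1\le p<\infty$, let $\Phi$ and $\Psi$ be conjugate Orlicz functions, and suppose $L_\Phi$ is $p$-DH. The following are equivalent:*

(i) *$L_\Psi$ is $q$-DH;*

(ii) *$L_\Psi$ is uniformly $q$-DH;*

(iii) *$L_\Phi$ is uniformly $p$-DH;*

(iv) *$E_\Phi\equiv\{u^p\}$.*

*If $p>1$, they are also equivalent to*

(v) *$L_\Psi$ is DC.*

*Proof.* By Proposition 2, $\Phi\in\Delta_2$, and (iii) is equivalent to (iv). Step 3 applies unchanged and shows that $L_\Psi$ is restricted $q$-DH. So if $p>1$, then $\Psi\in\Delta_2$ and both spaces are reflexive. Clearly (ii) implies (i).

*(i) implies (iii).* We first show that in an $r$-DH Orlicz space, $1\le r\le\infty$, there is one constant $C$ such that every normalized disjoint sequence has a subsequence with
$$\Big\|\sum a_nf_n\Big\|\le C\|a\|_r.\tag{6}$$
Otherwise, for each $k$ choose a normalized disjoint sequence $(f_{k,n})_n$ with no subsequence satisfying (6) for $C=4^k$. Pass to subsequences with $m(\operatorname{supp}f_{k,n})\le2^{-k-n}$. Then replace all the $f_{k,n}$ by mutually disjoint equimeasurable copies. The functions $f_n=\sum_k2^{-k}f_{k,n}$ are disjoint, have norms in $[1/2,1]$, and satisfy
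$$\Big\|\sum_n a_nf_n\Big\|\ge2^{-k}\Big\|\sum_n a_nf_{k,n}\Big\|$$
for every $k$. They have no $\ell_r$-subsequence, a contradiction.

Now let $(f_n)$ be normalized and disjoint in $L_\Phi$. Choose norming functionals $g_n$ supported in $\operatorname{supp}f_n$. Along a subsequence, $(f_n)$ and $(g_n)$ satisfy (6) with $r=p$ and $r=q$ respectively, and with $C$ depending only on the spaces. Testing on $\sum b_ng_n$ gives $\|\sum a_nf_n\|\ge C^{-1}\|a\|_p$, which proves (iii).

*(iii) implies (ii).* Step 3 preserves constants, so $L_\Psi$ is uniformly restricted $q$-DH. If $q<\infty$, apply Proposition 2.

If $q=\infty$, give $L_\Psi$ the norm defined by its own modular $\rho$, and let $C$ be a uniform constant for indicators. Then $\Psi(t/C)/\Psi(t)\to0$. Otherwise there would be disjoint normalized indicators whose heights satisfy $\Psi(t_n/C)\ge\delta\Psi(t_n)$ for some $\delta>0$. Every sum of more than $1/\delta$ of them would have norm greater than $C$.

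For any normalized disjoint $(g_n)$ and all large $T$,
$$\rho(g_n/C)\le\Psi(T)\,m(\operatorname{supp}g_n)+\sup_{t>T}\frac{\Psi(t/C)}{\Psi(t)}.$$
Thus $\rho(g_n/C)\to0$. A subsequence with $\sum\rho(g_n/C)\le1$ is an $\ell_\infty$-sequence with constant $C$.

*(i) is equivalent to (v) for $p>1$.* Step 5 shows that every normalized disjoint sequence with complemented span in $L_\Psi$ has an $\ell_q$-subsequence. So (v) implies (i).

Conversely, assume (i), and let $(g_n)$ be normalized and disjoint in $L_\Psi$. Choose norming functionals $f_n\in L_\Phi$ supported in $\operatorname{supp}g_n$. Pass to a subsequence along which $(f_n)$ is an $\ell_p$-sequence and $(g_n)$ is an $\ell_q$-sequence, both with constant $C$. Then $\|(\langle f_n,g\rangle)_n\|_q\le C\|g\|$. Hence $g\mapsto\sum\langle f_n,g\rangle g_n$ is a bounded projection onto the closed span of $(g_n)$. ∎
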